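\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bom}{\bar\omega}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
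\newcommand{\cR}{\mathcal{R}}
\newcommand{\hY}{\hat Y}
\newcommand{\hB}{\hat B}
\newcommand{\hE}{\hat E}

\title{A variational proof of the asymptotics of\\
separatrix splitting in Gallavotti's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Gallavotti's problem a pendulum is driven at two frequencies, of orders $\sqrt\eta$ and
$1/\sqrt\eta$. The forcing consists of a term of order one in the fast angle and a general term
of amplitude $\eta^c$. Gulkanov (2026) found the asymptotics of the exponentially small
splitting determinant for $c>148$, with a coefficient given by an explicit series. We give a
short self-contained proof of this formula, including the convergence of the series. We do not
continue the invariant manifolds into the complex domain. Instead, we construct an approximate
homoclinic solution by discarding the resonant frequencies, and we compute its action. The error
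of the approximation is much larger than the splitting, but the action feels only its square.
The proof works for every $c>1/2$, and this range is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Gallavotti~\cite{Gal98} asked how the separatrices of a pendulum split under a forcing with a
slow and a fast frequency, if the forcing has a fast component that is not small.
Gulkanov~\cite{Gul26} recently answered the question by an asymptotic formula for the splitting
determinant, valid when the rest of the forcing has amplitude $\eta^c$ with $c>148$. The proof
is long, and it rests on the theory of the periodically forced pendulum developed
in~\cite{BFGS12,Bal06}. Here we derive the same formula from two contraction arguments, a
contour shift and the Paley--Wiener theorem. The argument covers all $c>\frac12$
(Theorem~\ref{thm:main}), which settles a question left open in~\cite{Gul26}. At $c=\frac12$ the
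formula acquires an extra factor (Theorem~\ref{thm:half}).

\subsection{Gallavotti's problem}

The Hamiltonian of the problem is
\begin{equation}\label{eq:H}
H=\omega\cdot A+\frac{I^2}{2J}+\bigl[Jg^2+\eps f(\alpha)+\eps' m(2\alpha_2)\bigr](\cos\varphi-1),
\qquad\omega=\bigl(\bom_1\sqrt\eta,\ \bom_2/\sqrt\eta\bigr),
\end{equation}
in the canonical variables $(A,\alpha)\in\RR^2\times\TT^2$ and $(I,\varphi)\in\RR\times\TT$,
where $\TT=\RR/2\pi\ZZ$. Throughout the paper $J,g>0$ and $\bom_1,\bom_2\ne0$ are constants,
and $f$, $m$ are real trigonometric polynomials of mean zero with $f(-\alpha)=f(\alpha)$ and
$m(-\theta)=m(\theta)$. Following~\cite{Gul26}, we refer to the term with $\eps'$ as the strong
term.

The torus $\{I=0,\ \varphi=0,\ A=0\}$ is invariant. When $\eps=\eps'=0$, the separatrix
$\varphi=4\arctan e^{gt}$ is homoclinic to it. In the perturbed system, fix $\alpha\in\TT^2$
and consider the two half-trajectories near this separatrix that start at $t=0$ with
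$\varphi=\pi$ and angles $\alpha$, and approach the torus as $t\to-\infty$ and as
$t\to+\infty$, respectively. Let $A^u(\alpha)$ and $A^s(\alpha)$ be their actions at $t=0$. If
$\varphi_\alpha(t)$, $t\in\RR$, is the pendulum coordinate along the two halves, Hamilton's
equations give
\begin{equation}\label{eq:Aus}
A^u(\alpha)-A^s(\alpha)=\int_\RR\partial_\alpha\bigl[\eps f(\alpha)+\eps'm(2\alpha_2)\bigr]
\Big|_{\alpha+\omega t}\bigl(1-\cos\varphi_\alpha(t)\bigr)\,dt .
\end{equation}
By symmetry this vector is zero at $\alpha=0$. The problem is to describe, as $\eta\to0$ with
$\eps=\eta^c$ and $\eps'=O(1)$, the \emph{splitting determinant}
\begin{equation}\label{eq:Delta}
\Delta(\eps,\eps',\eta)=\det\partial_\alpha(A^u-A^s)\big|_{\alpha=0}.
\end{equation}

\subsection{Main results}

\paragraph{Notation.} The $n$th Fourier coefficient of a function $\phi$ in the fast angle
$\theta=\alpha_2$ is written $\phi^{[n]}$, and $\langle\phi\rangle=\phi^{[0]}$. Let $f_E$ and
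$f_O$ be the sums of the even and of the odd harmonics of $f$ in $\theta$. We put
\[
\mu=\frac{\eps'}{Jg^2},\qquad M(\theta)=m(2\theta),\qquad
A_f=\langle f\rangle''(0),\qquad p_f(\theta)=f_O(0,\theta).
\]

\paragraph{The function $G_{M,p}$.} The coefficient of the asymptotics is the following series,
introduced in~\cite[Definition~1.1]{Gul26}. We write
$(\phi*\psi)(s)=\int_0^s\phi(t)\psi(s-t)\,dt$.

\begin{definition}\label{def:G}
For even $n$, $j\ge1$ and $0\le s<2$ define recursively
\begin{gather}
(n-s)^4\,\hY^{[n]}_{(j)}(s)=n^2M^{[n]}\delta_{j1}+\int_0^s(n-t)^2\,\hB^{[n]}_{(j)}(t)\,dt,
\label{eq:Y}\\
\hB^{[n]}_{(j)}(t)=\frac12\sum_{\substack{n_1+n_2=n\\ j_1+j_2=j}}\int_0^t
\bigl[(n_1-u)-(n_2-t+u)\bigr]^2\,\hY^{[n_1]}_{(j_1)}(u)\,\hY^{[n_2]}_{(j_2)}(t-u)\,du,
\label{eq:B}
\end{gather}
where all $n_i$ are even and all $j_i\ge1$, so that $\hB^{[n]}_{(1)}=0$. Let
$\hE^{[n]}_{(0)}(s)=s\,\delta_{n0}$ and, for $j\ge1$,
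\begin{equation}\label{eq:E}
\hE^{[n]}_{(j)}=\sum_{r=1}^j\ \sum_{\substack{n_1+\dots+n_r=n\\ j_1+\dots+j_r=j}}
\frac{s^{r+1}}{r!}*\hY^{[n_1]}_{(j_1)}*\dots*\hY^{[n_r]}_{(j_r)} .
\end{equation}
For a trigonometric polynomial $p$ with only odd harmonics, set
\begin{equation}\label{eq:G}
G_{M,p}(\mu)=4\pi\sum_{j\ge0}\mu^j\sum_kp^{[k]}\,\hE^{[1-k]}_{(j)}(1).
\end{equation}
\end{definition}

Each order $j$ involves finitely many $n$. All these functions are continuous on $[0,2)$,
because for $n=0$ the right-hand side of~\eqref{eq:Y} is $O(s^4)$.

\begin{mainthm}\label{thm:main}
The series $G_{M,p_f}(\mu)$ converges for all $\mu\in\CC$. Fix $c>\frac12$ and a compact set of
real values of $\eps'$. For $\eps=\eta^c$ and all small $\eta$, the unstable and stable manifolds
of the torus are graphs near $\varphi=\pi$, so that $\Delta$ is defined. Uniformly on the compact
set, as $\eta\to0$,
\begin{equation}\label{eq:main}
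\Delta(\eta^c,\eps',\eta)=\Bigl[-\frac{8|\bom_2|}{g^3}\,A_f\,G_{M,p_f}(\mu)+o(1)\Bigr]\,
\eta^{2c-\frac12}\exp\Bigl[-\frac{\pi|\bom_2|}{2g\sqrt\eta}\Bigr].
\end{equation}
\end{mainthm}

This is Theorem~1 of~\cite{Gul26}, with the threshold $148$ lowered to $\frac12$. As there, no
arithmetic condition is imposed on $\omega$. The new threshold is exact.

\begin{mainthm}\label{thm:half}
For $c=\frac12$ the statement of Theorem~\ref{thm:main} holds with $G_{M,p_f}(\mu)$
in~\eqref{eq:main} multiplied by
$\exp\bigl[\pi|\bom_2|\langle f\rangle(0)/(4Jg^3)\bigr]$.
\end{mainthm}

This factor was predicted on heuristic grounds in~\cite{Gul26}. For
$f=\cos\alpha_1+\cos\alpha_2$ and $\eps'=0$ we have $A_f=-1$, $G_{M,p_f}(0)=2\pi$ and
$\langle f\rangle(0)=1$, so~\eqref{eq:main} is false at $c=\frac12$.

\subsection{The ideas of the proof}

Let $h\sim\sqrt\eta$ be the inverse of the dimensionless fast frequency, and let $a=\pi/2$. The
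determinant has size $e^{-a/h}$, up to powers of $h$. It is the Hessian determinant of a function
$S(\alpha)$, the critical value of the Lagrangian action on paths that cross $\varphi=\pi$ at
$t=0$. If a trial path satisfies the equation of motion up to an error $\varrho$, its action
equals $S$ up to $O(\varrho^2)$. It is therefore enough to solve the equation with an error
slightly below $e^{-a/(2h)}$.

That is much easier than solving it exactly. We look for a trial path $Q(t,\theta+t/h)$ with $Q$
periodic in its second argument. The $n$th harmonic of $Q$ is resonant at the frequency $n/h$
in $t$, and these resonances are what separates the two manifolds. We discard a window of
half-width $1/(5h)$ around each resonance with $n\ne0$. The remaining equation has a single
solution along the whole separatrix, analytic up to a distance $O(h)$ from the singularities
$t=\pm ia$. By analyticity, what we have discarded is of size $e^{-4a/(5h)}$.

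The first harmonic in $\theta$ of the action of $Q$ is a Fourier integral at the frequency $1/h$.
A contour shift extracts the factor $e^{-a/h}$ and turns it into an inverse Laplace integral at
the point $s=1$. To leading order this integral involves only the solution driven by the strong
term. That solution has no odd harmonics, so its first window begins at $s=9/5$. Below that
point nothing has been discarded, and the limit equation is the recursion
\eqref{eq:Y}--\eqref{eq:B}.

\subsection{Relation to known results}

\paragraph{The problem.} The case of a small forcing was treated by Gallavotti, Gentile and
Mastropietro~\cite{GGM99}. For a periodic forcing of order one, the leading coefficient comes
from a parameter-free equation near the complex singularity. This idea is due to
Lazutkin~\cite{Laz05}; for the pendulum see~\cite{Tre96,Gel97,BFGS12}. The formulation with two
time variables and the limit equation of Section~\ref{sec:series} appear, in other coordinates,
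in Gelfreich's paper~\cite{Gel97}. From~\cite{Gul26} we take the statement, the decomposition
$f=f_E+f_O$, the form~\eqref{eq:inner} of the limit equation, and the computation that links it
to Definition~\ref{def:G}. No result of these papers is used in our proofs.

\paragraph{Variational methods.} The closest method is that of Angenent~\cite{Ang93} and of Berti
and Bolle~\cite{BB02a,BB02b}. They evaluate the action on pseudo-homoclinic solutions and bound
its Fourier coefficients by complex translations of time. Our function $S$ is the homoclinic
function of Berti and Bolle, who also relate it to a second reduced action by a change of the
angles. Their trial solutions come from a Lyapunov--Schmidt reduction, and their result for three
time scales requires the whole forcing to be a small multiple of $h^3$.

\paragraph{Frequency cutoffs.} Approximations with exponentially small error go back to
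Neishtadt~\cite{Nei84}. A truncation in frequency is used for exponential averaging by Matthies
and Scheel~\cite{MS03}. Akylas and Yang~\cite{AY95} computed exponentially small terms formally
from a Volterra equation for the Fourier transform. The quadratic accuracy of critical values is
the classical Rayleigh--Ritz principle.

\paragraph{What is new.} To our knowledge, the new step is to combine the cutoff with the
quadratic accuracy of the action, so as to obtain the leading term for a forcing of order one.
This dispenses with the main components of~\cite{Gul26}: the complex continuation of the
manifolds, the straightening of a transport equation, the matching theorem of~\cite{BFGS12}, the
Stokes constant with its interpolation in the profile, and Borel summation in sectors. We do not
reprove the other results of~\cite{Gul26}, namely the interpretation of $G_{M,p}$ through the
Stokes constant and the lower bounds for $G_{M,p}$ in Gallavotti's example. Those bounds are
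statements about the series, so they now apply for all $c\ge\frac12$.

\subsection{Structure of the paper}

Section~\ref{sec:setting} derives Theorem~\ref{thm:main} from two propositions.
Section~\ref{sec:action} treats the action, and Section~\ref{sec:approx} constructs the
approximate solution. The two propositions are proved in Sections~\ref{sec:det}
and~\ref{sec:series}. Theorem~\ref{thm:half} is proved in Section~\ref{sec:discussion}.

\section{The dimensionless problem}\label{sec:setting}

Here we rescale the equation and reduce Theorem~\ref{thm:main} to
Propositions~\ref{prop:det} and~\ref{prop:limit}.

\subsection{Dimensionless variables}

The change $(A,\alpha)\mapsto(-A,-\alpha)$ reverses $\omega$ and preserves $f$, $m$ and $\Delta$,
so we may suppose that $\bom_2>0$. Take $gt$ as the new time, write $q=\varphi$ and
$\alpha=(x,\theta)$, and put
\[
h=\frac{g\sqrt\eta}{\bom_2},\qquad\tau=\frac{\eps}{Jg^2},\qquad\nu=\frac{\bom_1\bom_2}{g^2}\,h .
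\]
From now on $\omega=(\nu,1/h)$. The pendulum obeys
\begin{equation}\label{eq:pend}
q''=K(\alpha+\omega t)\sin q,\qquad K(x,\theta)=1+\mu M(\theta)+\tau f(x,\theta).
\end{equation}
If $q_\alpha$ denotes $\varphi_\alpha$ in the new time, then \eqref{eq:Aus}
and~\eqref{eq:Delta} give
\begin{equation}\label{eq:F}
\Delta=(Jg)^2F,\qquad
F=\det\partial_\alpha\Bigl[\int_\RR\partial_\alpha K(\alpha+\omega t)\,(1-\cos q_\alpha)\,dt
\Bigr]_{\alpha=0}.
\end{equation}
The unperturbed separatrix $q^0(t)=4\arctan e^t$ satisfies
\[
(q^0)'=\frac2{\cosh t},\qquad1-\cos q^0=\frac2{\cosh^2t},\qquad
\sin q^0=-\frac{2\sinh t}{\cosh^2t},\qquad q^0(-t)=2\pi-q^0(t).
\]

We fix an arbitrary $R\ge1$ and always assume that $|\mu|<R$, $|\tau|<Rh$ and that $h$ is small.
Constants $C$ and the symbols $O(\cdot)$ depend only on $f$, $M$, $\nu/h$ and $R$. We set
\[
a=\frac\pi2,\qquad L_h=h^{-1}e^{-a/h},\qquad\varrho_h=h^{-2}e^{-4a/(5h)} .
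\]
Thus $\varrho_h^2\ll L_h\ll\varrho_h$.

\subsection{Propositions on the splitting determinant}

In~\eqref{eq:M} below we define a normalized Melnikov integral $\cM_h(\mu,\tau)$. It has the
following properties.

\begin{proposition}\label{prop:det}
The function $\cM_h$ is analytic in the complex bidisc $|\mu|<R$, $|\tau|<Rh$, and
$|\cM_h|\le C$ there. For real $\mu$ and $\tau$ the manifolds are graphs near $q=\pi$, and
\begin{equation}\label{eq:Fasym}
F=-8\tau^2L_h\bigl[A_f\,\cM_h(\mu,\tau)+O(h)\bigr]+O\bigl(|\tau|\varrho_h^2\bigr).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:limit}
In the disc $|\mu|<R$ the series $G_{M,p_f}(\mu)$ converges, and
$\cM_h(\mu,0)\to G_{M,p_f}(\mu)$ locally uniformly as $h\to0$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Since $R$ is arbitrary, the series converges everywhere. Choose $R$ so that the disc $|\mu|<R$
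contains the given compact set of values of $\mu$. Schwarz's lemma gives
$\cM_h(\mu,\tau)=\cM_h(\mu,0)+O(|\tau|/h)$. Hence
\begin{equation}\label{eq:ratio}
\frac F{\tau^2L_h}=-8A_fG_{M,p_f}(\mu)+o(1)+O\Bigl(\frac{|\tau|}h\Bigr)
+O\Bigl(\frac{e^{-3a/(5h)}}{h^3|\tau|}\Bigr).
\end{equation}
For $\eps=\eta^c$ the amplitude $\tau$ is a constant times $h^{2c}$, and $2c>1$, so both
remainders vanish in the limit. Finally,
$(Jg)^2\tau^2L_h=\bom_2g^{-3}\eps^2\eta^{-1/2}\exp[-\pi\bom_2/(2g\sqrt\eta)]$.
\end{proof}

\begin{remark}
The remainders in~\eqref{eq:ratio} tend to zero in the whole range
$e^{-a/(2h)}\le|\tau|=o(h)$. This contains the range of weak amplitudes treated in~\cite{Gul26}.
\end{remark}

\section{The action}\label{sec:action}

In this section $\mu$ and $\tau$ are real, and we express $F$ through the action functional. Let
$\cH$ be the space of complex functions $y\in H^1(\RR)$ with $y(0)=0$, with the $H^1$ norm
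$\|y\|$. For $q=q^0+y$ set
\[
\cA(y,\alpha)=\int_\RR\Bigl[\tfrac12q'^2+K(\alpha+\omega t)(1-\cos q)\Bigr]dt .
\]
This is an analytic function on $\cH\times\CC^2$. We consider complex angles with
$|\Im x|,|\Im\theta|<1$. Since $\sup|y|\le\|y\|$ and $\sin q^0\in L^2$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:L1}
\|\cos(q^0+y)-\cos(q^0+\tilde y)\|_{L^1}\le C\|y-\tilde y\|\qquad(\|y\|,\|\tilde y\|\le1).
\end{equation}

\begin{lemma}\label{lem:action}
There is $\delta>0$ with the following properties.
\begin{enumerate}[label=\textup{\arabic*.}]
\item In the ball $\|y\|\le\delta$ the functional $\cA(\cdot,\alpha)$ has a unique critical point
$y_\alpha$. It is analytic in $\alpha$, and $\|y_\alpha\|\le Ch$. The function
$S(\alpha)=\cA(y_\alpha,\alpha)$ is even, and with $q_\alpha=q^0+y_\alpha$
\begin{equation}\label{eq:gradS}
\partial_\alpha S=\int_\RR\partial_\alpha K(\alpha+\omega t)\,(1-\cos q_\alpha)\,dt .
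\end{equation}
\item If $\|y\|\le\delta$ and $q=q^0+y$ satisfies
$\|q''-K(\alpha+\omega t)\sin q\|_{L^2}\le\varrho$, then
\[
\|y-y_\alpha\|\le C\varrho,\qquad|\cA(y,\alpha)-S(\alpha)|\le C\varrho^2 .
\]
\item For real $\alpha$ the two halves of $q_\alpha$ are the half-trajectories in the definition
of $A^u$ and $A^s$. The manifolds are graphs near $q=\pi$, and $F=\det\partial_\alpha^2S(0)$.
\item $\partial_x^2S(0)=\tau\bigl(4A_f+O(h)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\cA_0$ be the functional with $K=1$, and let $P$ be a periodic primitive of $M$.
Integration by parts gives
\[
\cA-\cA_0=-h\mu\int_\RR P(\theta+t/h)\,q'\sin q\,dt+\tau\int_\RR f(\alpha+\omega t)(1-\cos q)\,dt .
\]
This is $O(h)$ for $\|y\|\le1$. By Cauchy's inequality its first two derivatives in $y$ are $O(h)$
for $\|y\|\le\frac12$. Next, $\cA_0'(0)=0$, and on real functions
\[
\cA_0''(0)[y,y]=\int_\RR\Bigl(y'^2+y^2-\frac{2y^2}{\cosh^2t}\Bigr)dt=\int_\RR(y'+y\tanh t)^2\,dt .
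\]
This form is a nonnegative compact perturbation of $\|y\|^2$. It vanishes only on multiples of
$1/\cosh t$, so it is coercive under the constraint $y(0)=0$. Therefore $\cA_0''(0)$ is
invertible as a map $\cH\to\cH^*$. The map
\[
T(y)=y-\cA_0''(0)^{-1}\partial_y\cA(y,\alpha)
\]
has Lipschitz constant $C(\delta+h)\le\frac12$ on the ball $\|y\|\le\delta$, and
$\|T(0)\|\le Ch$. Its fixed point is $y_\alpha$. The substitution
$(y(t),\alpha)\mapsto(-y(-t),-\alpha)$ preserves $\cA$, so $S$ is even.
Formula~\eqref{eq:gradS} holds because $y_\alpha$ is critical.

2. We have $\|y-y_\alpha\|\le2\|y-T(y)\|\le C\|\partial_y\cA(y,\alpha)\|\le C\varrho$. Now apply
Taylor's formula at the critical point $y_\alpha$.

3. The function $q_\alpha$ is real, equals $\pi$ at $t=0$, and solves~\eqref{eq:pend} on each
half-line. There $y_\alpha''$ is bounded. Together with $\|y_\alpha\|\le Ch$, this shows that
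$y_\alpha$ and $y_\alpha'$ tend to zero at infinity and are uniformly small. So the two halves lie
on the unstable and stable manifolds and meet the section only at $t=0$.

No other trajectory stays close to the separatrix. Indeed, suppose that two real solutions on
$t\le0$ agree at $t=0$ and stay within $\delta$ of $q^0$. Their difference $\phi$ satisfies
$\phi''=K\chi\phi$ with $|\chi-\cos q^0|\le\delta$. Extend $y=e^{\delta t}\phi$ by zero to $t>0$.
Then $y\in\cH$, and integration by parts gives $\int(y'^2+K\chi y^2)=\delta^2\int y^2$. The
left-hand side is $\cA_0''(0)[y,y]+O(h+\delta)\|y\|^2$, so $y=0$ if $\delta$ is small. The case
$t\ge0$ is symmetric.

If $q^0(t)$ is replaced by $q^0(t+u)$ with small $u$, the same contraction gives the
half-trajectories through $q=q^0(u)$, analytically in $(u,\alpha)$. Thus the momenta and actions
on both manifolds are functions of $(q,\alpha)$ near $q=\pi$. The formula for $F$ follows
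from~\eqref{eq:F} and~\eqref{eq:gradS}.

4. By \eqref{eq:gradS} and~\eqref{eq:L1},
\[
\partial_xS=\tau\Bigl[\int_\RR\partial_xf(x+\nu t,\theta+t/h)\,\frac{2\,dt}{\cosh^2t}+O(h)\Bigr]
=\tau\bigl[4\langle f\rangle'(x)+O(h)\bigr].
\]
Here the nonzero harmonics in $\theta$ contribute $O(h)$ after an integration by parts. The
estimate holds for complex $x$, so it may be differentiated at zero.
\end{proof}

\section{An approximate homoclinic solution}\label{sec:approx}

This section constructs the trial solution. We give the odd harmonics of $f$ their own amplitude
$z$ and put
\[
\cK(u,\theta)=1+\mu M(\theta)+\tau f_E(\nu u,\theta)+zf_O(\nu u,\theta),\qquad
D=\partial_u+h^{-1}\partial_\theta .
\]
Here $|\mu|<R$, $|\tau|<Rh$ and $|z|<1$ are complex. For $z=\tau$, a solution of
$D^2Q=\cK\sin Q$ would yield solutions $t\mapsto Q(u+t,\theta+t/h)$ of~\eqref{eq:pend} with phases
$(\nu u,\theta)$. We solve this equation approximately on
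\[
\Omega=\{|\Im u|<b\}\times\{\theta\in\CC/2\pi\ZZ:\ |\Im\theta|<2\},\qquad b=a-\kappa h,
\]
where $\kappa\ge1$ will be chosen below and $\kappa h\le1$. Until it is chosen, the constants do
not depend on $\kappa$. The words even and odd refer to the reflection
$(u,\theta)\mapsto(-u,-\theta)$. On $\Omega$ the function $\cK$ is even and bounded, and
$\langle\cK\rangle=1+\tau\langle f\rangle(\nu u)$.

Let $d=d(u)\ge\kappa h$ be the distance from $u$ to $\{ia,-ia\}$. From
$|\cosh u|^2=\sinh^2\Re u+\cos^2\Im u$ we get, up to absolute constants,
\begin{equation}\label{eq:cosh}
|\cosh u|\asymp e^{|\Re u|}\frac d{1+d},\qquad|\sinh u|\le e^{|\Re u|},\qquad
1+d\asymp1+|\Re u| .
\end{equation}
In particular $|(q^0)'|\le Cd^{-1}$. With the addition formulas we also obtain
\begin{equation}\label{eq:sin}
|\sin(q^0+\zeta)|+|1-\cos(q^0+\zeta)|\le Cd^{-2}\qquad\text{if }\ |\zeta|\le2\min\{1,d^{-2}\}.
\end{equation}

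\subsection{Two linear operators}

The first operator solves the linearized pendulum equation and will be applied to the mean over
$\theta$. Set
\[
\cR\psi(u)=\frac1{\cosh u}\int_0^u\Theta(\zeta)\cosh^2\zeta\,d\zeta,\qquad
\Theta(u)=\int_0^\infty\frac{\psi(u-t)}{\cosh(u-t)}\,dt .
\]

\begin{lemma}\label{lem:R}
Let $\psi$ be odd and analytic for $|\Im u|<b$, with $|\psi|\le c_1d^{-2}+c_2d^{-4}$. Then
$v=\cR\psi$ is odd, $v''-v\cos q^0=\psi$, and
\[
(1+d)|v|+d\,|v'|\le C\bigl(c_1d^{-1}+c_2d^{-2}\bigr).
\]
\end{lemma}

\begin{proof}
The derivative $\Theta'=\psi/\cosh u$ is odd, so $\Theta$ is even and $v$ is odd. The equation
follows by differentiation. The estimates below are additive in the majorant, so we take it to be
$d^{-2j}$ with $j=1$ or $2$. For $\Re u\le0$ and $t\ge0$ we have $d(u-t)\ge(d(u)+t)/\sqrt2$.
Hence, by~\eqref{eq:cosh},
\[
|\Theta(u)|\le Ce^{-|\Re u|}\int_0^\infty e^{-t}\bigl[(d+t)^{-2j}+(d+t)^{-2j-1}\bigr]dt
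\le Ce^{-|\Re u|}d^{-2j}.
\]
By evenness this holds for all $u$. Thus $|\Theta\cosh^2u|\le Ce^{|\Re u|}d^{2-2j}(1+d)^{-2}$.

Integrate from $0$ to $\Re u$ and then vertically to $u$. The first segment contributes at most
$Ce^{|\Re u|}(1+d)^{-2j}$, where $d=d(u)$. The second has length at most $a$, and on it
$d(\zeta)\ge(d+|u-\zeta|)/\sqrt2$. So it contributes at most
$Ce^{|\Re u|}d^{1-j}(1+d)^{-2}$, and this bound dominates the first. Division by $\cosh u$ gives
$(1+d)|v|\le Cd^{-j}$. The bound for $v'$ follows from $v'=\Theta\cosh u-v\tanh u$.
\end{proof}

The second operator inverts $D^2$ away from the resonances. Fix an even Schwartz function $\rho$
with $\int\rho=1$ whose Fourier transform $\tilde\rho(\lambda)=\int\rho(t)e^{i\lambda t}dt$ is
supported in $[-\frac15,\frac15]$. The function
$k(t)=-\int_{|t|}^\infty(s-|t|)\rho(s)\,ds$ is even, $k$ and $k'$ decay faster than any power, and
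$k''=\delta_0-\rho$, where $\delta_0$ is the Dirac mass. Set
\[
\cG\phi(u,\theta)=h^2\int_\RR k(t)\,\phi(u+ht,\theta+t)\,dt,\qquad
\cP\phi(u,\theta)=\int_\RR\rho(t)\,\phi(u+ht,\theta+t)\,dt .
\]

\begin{lemma}\label{lem:G}
Let $\phi$ be odd and analytic on $\Omega$, with $|\phi|\le d^{-2}$. Then $\cG\phi$ is odd and
analytic, $D^2\cG\phi=\phi-\cP\phi$, and $|\cG\phi|+h|D\cG\phi|\le Ch^2d^{-2}$.
\end{lemma}

\begin{proof}
On each line $t\mapsto(u+ht,\theta+t)$ the operator $hD$ is $d/dt$, and $\cG$ is convolution with
$h^2k$. This gives the identity. The bounds follow from $d(u)\le(1+|t|)\,d(u+ht)$, which holds
because $d\ge h$.
\end{proof}

\subsection{The fixed point}

\begin{lemma}\label{lem:Q}
For a suitable constant $\kappa$ there are odd functions $v(u)$ and $w(u,\theta)$, analytic on
$\Omega$ and in $(\mu,\tau,z)$, such that $Q=q^0+v+w$ has the following properties.
\begin{enumerate}[label=\textup{\arabic*.}]
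\item With $\phi=\cK\sin Q$, the residual $r=\cK\sin Q-D^2Q$ equals
$\cP(\phi-\langle\phi\rangle)$.
\item $|v|+|v'|+|Dw|\le Chd^{-2}$, \ $|w|\le Ch^2d^{-2}$, \ and \
$|DQ|^2+|\sin Q|+|1-\cos Q|\le Cd^{-2}$.
\item If $z=0$, then $Q$ has period $\pi$ in $\theta$. If $\tau=0$, then $|v|\le Ch^2d^{-2}$. If
$\mu=\tau=z=0$, then $Q=q^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the system
\begin{equation}\label{eq:fixed}
w=\cG\bigl(\phi-\langle\phi\rangle\bigr),\qquad v=\cR\psi,\qquad
\psi=\langle\phi\rangle-\sin q^0-v\cos q^0 .
\end{equation}
By Lemmas~\ref{lem:R} and~\ref{lem:G}, a solution satisfies $(q^0+v)''=\langle\phi\rangle$ and
$D^2w=\phi-\langle\phi\rangle-\cP(\phi-\langle\phi\rangle)$. The sum of these equations is item~1.

We solve~\eqref{eq:fixed} in the Banach space of odd analytic pairs $(v,w)$ with the norm
\[
\max\bigl\{\sup h^{-1}d(1+d)|v|,\ \ \sup h^{-2}d^2|w|\bigr\}.
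\]
Let $N\ge1$ and $\kappa=N^2$, so that $N^2h\le\min\{1,d\}$. In the ball of radius $N$ both $|v|$
and $|w|$ are at most $\min\{1,d^{-2}\}$. Hence~\eqref{eq:sin} applies, and $\phi$ is odd with
$|\phi|\le Cd^{-2}$. Write
\begin{equation}\label{eq:psi}
\psi=\bigl\langle\cK\,[\sin Q-\sin(q^0+v)]\bigr\rangle
+\bigl[\sin(q^0+v)-\sin q^0-v\cos q^0\bigr]+\tau\langle f\rangle(\nu u)\sin(q^0+v).
\end{equation}
By~\eqref{eq:sin} the three terms are bounded, respectively, by
\[
C(1+d^{-2})|w|\le CNh^2(d^{-2}+d^{-4}),\qquad Cd^{-2}|v|^2\le CN^2h^2d^{-4},\qquad
C|\tau|d^{-2},
\]
with $C$ independent of $N$. Lemma~\ref{lem:R} gives
\begin{equation}\label{eq:vbound}
(1+d)|\cR\psi|+d\,|(\cR\psi)'|\le C\bigl[(Nh^2+|\tau|)\,d^{-1}+N^2h^2d^{-2}\bigr]\le Chd^{-1}.
\end{equation}
Together with Lemma~\ref{lem:G}, this shows that the right-hand side of~\eqref{eq:fixed} maps the
ball of radius $N$ into a ball whose radius $C_0\ge1$ does not depend on $N$.

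Take $N=4C_0$. The map is analytic, so by Cauchy's inequality its derivative has norm at most
$\frac13$ on the ball of radius $C_0$. It is therefore a contraction of that ball. The iterates
starting from zero converge uniformly and are analytic in the parameters. They have period $\pi$
if $z=0$, and they vanish if $\mu=\tau=z=0$. The remaining bounds follow from~\eqref{eq:vbound},
Lemma~\ref{lem:G} and~\eqref{eq:sin}.
\end{proof}

From now on $\kappa$ is fixed.

\subsection{Exponentially small estimates}

Let $\phi$ be analytic on $\Omega$ with $|\phi|\le Cd^{-2}$, and put
\[
\tilde\phi_n(\lambda)=\int_\RR\phi^{[n]}(t)\,e^{i\lambda t}dt,\qquad
\cI_n(\phi)=\tilde\phi_n(n/h).
\]
We have $|\phi^{[n]}|\le Ce^{-2|n|}d^{-2}$, and the integral of $d^{-2}$ over any horizontal line
in the strip is $O(1/h)$. Moving the contour towards $\Im t=b\operatorname{sgn}\lambda$, we get
\begin{equation}\label{eq:FT}
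|\tilde\phi_n(\lambda)|\le Ch^{-1}e^{-2|n|-b|\lambda|},\qquad\text{in particular}\quad
|\cI_{\pm1}(\phi)|\le CL_h .
\end{equation}
Expanding in $\theta$ and shifting the contour by $u$ gives
\begin{equation}\label{eq:line}
\int_\RR\phi(u+t,\theta+t/h)\,dt=\sum_n\cI_n(\phi)\,e^{in(\theta-u/h)} .
\end{equation}
If $|\Im(\theta-u/h)|\le\frac32$, the terms with $|n|\ge2$ add up to $O(h^{-1}e^{-2a/h})$.

\begin{lemma}\label{lem:res}
Let $\ell=2$ if $z=0$, and $\ell=1$ otherwise. For $|\Im u|<b$ and $|\Im\theta|\le1$,
\[
|r(u,\theta)|+\|r(u+t,\theta+t/h)\|_{L^2(dt)}
\le Ch^{-2}\exp\Bigl[-\Bigl(\ell-\frac15\Bigr)\frac{a-|\Im u|}h\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\phi=\cK\sin Q$. By Lemma~\ref{lem:Q}, $r^{[n]}=0$ for $|n|<\ell$. For the other $n$, Fourier
inversion gives
\[
r^{[n]}(u)=\frac1{2\pi}\int_\RR\tilde\rho(n-h\lambda)\,\tilde\phi_n(\lambda)\,e^{-i\lambda u}d\lambda .
\]
The integrand is supported in an interval of length less than $1/h$, on which
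$|\lambda|\ge(\ell-\frac15)/h$. By~\eqref{eq:FT} it does not exceed
$Ch^{-1}e^{-2|n|}\exp[-(\ell-\frac15)(b-|\Im u|)/h]$. This bounds $r^{[n]}$ pointwise and, by
Plancherel's theorem, in $L^2$ on horizontal lines. Sum over $n$, using
$|e^{in\theta}|\le e^{|n|}$ and $b=a-\kappa h$.
\end{proof}

\section{Asymptotics of the splitting determinant}\label{sec:det}

We now prove Proposition~\ref{prop:det}. Define
\begin{equation}\label{eq:M}
\cM_h(\mu,\tau)=L_h^{-1}\,\cI_1\bigl(f_O(\nu u,\theta)\,(1-\cos Q)\bigr)\Big|_{z=0}.
\end{equation}
This function is analytic, and it is bounded by~\eqref{eq:FT}. Let
\[
\cL=\tfrac12(DQ)^2+\cK\,(1-\cos Q)
\]
be the Lagrangian of $Q$. It is even, so $\cI_{-1}(\cL)=\cI_1(\cL)$, and $|\cL|\le Cd^{-2}$.

\paragraph{Step 1: the first harmonic of the action.} As a function of $z$, the number
$\cI_1(\cL)$ is analytic and $O(L_h)$ in the unit disc. It vanishes at $z=0$, because $\cL$ then
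has period $\pi$ in $\theta$. To find its derivative there, we use
\[
\partial_z\cL=D\bigl(DQ\,\partial_zQ\bigr)+r\,\partial_zQ+f_O\,(1-\cos Q).
\]
At $z=0$ Cauchy's inequality gives $|\partial_zQ|\le Cd^{-2}$. The first term does not contribute
to $\cI_1$, since $(D\phi)^{[1]}e^{it/h}=(\phi^{[1]}e^{it/h})'$ for any $\phi$. The second
contributes $O(h^{-2}e^{-9a/(5h)})=O(\varrho_h^2)$, by Lemma~\ref{lem:res} with $\ell=2$. Taylor's
formula at $z=0$ now yields
\begin{equation}\label{eq:I1}
\cI_1(\cL)\big|_{z=\tau}=\tau L_h\bigl[\cM_h(\mu,\tau)+O(h)\bigr]+O(\varrho_h^2).
\end{equation}
In the remaining steps $\mu$ and $z=\tau$ are real.

\paragraph{Step 2: the trial paths.} Since $v(0)=0$, we have $Q(0,\theta)=\pi+O(h^2)$. Near $u=0$
we have $\partial_uQ=2/\cosh u+O(h)$. Hence, for complex $|\theta|<1$, the equation
$Q(u,\theta)=\pi$ has an analytic solution $u_*(\theta)=O(h^2)$, and $u_*(0)=0$ because $w$ is odd.
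Put
\[
q(t)=Q\bigl(u_*(\theta)+t,\ \theta+t/h\bigr),\qquad
\gamma(\theta)=\bigl(\nu u_*(\theta),\theta\bigr),\qquad\beta(\theta)=\theta-u_*(\theta)/h .
\]
Then $y=q-q^0$ belongs to $\cH$, and $\|y\|\le Ch$ by Lemma~\ref{lem:Q}. By Lemma~\ref{lem:res},
$q$ solves~\eqref{eq:pend} with phases $\gamma(\theta)$ up to an error $O(\varrho_h)$ in $L^2$.
Therefore item~2 of Lemma~\ref{lem:action} and formula~\eqref{eq:line} give
\begin{equation}\label{eq:Sgamma}
S(\gamma(\theta))=\cA(y,\gamma(\theta))+O(\varrho_h^2)
=\cI_0(\cL)+2\,\cI_1(\cL)\cos\beta(\theta)+O(\varrho_h^2).
\end{equation}
In the same way, by \eqref{eq:gradS}, \eqref{eq:L1} and~\eqref{eq:line} with
$\phi=(\partial_xf)(\nu u,\theta)(1-\cos Q)$,
\begin{equation}\label{eq:Sx}
(\partial_xS)(\gamma(\theta))=\tau\bigl[\cI_0(\phi)+O(\varrho_h)\bigr].
\end{equation}
Here the harmonics $n\ne0$ are $O(L_h)$ and have been absorbed in the error.

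\paragraph{Step 3: the determinant.} Estimates \eqref{eq:Sgamma} and~\eqref{eq:Sx} hold in the
complex unit disc, so they may be differentiated at $\theta=0$. We have $\gamma(0)=0$,
$\beta(0)=0$, $\beta'(0)=1+O(h)$ and, as $S$ is even, $\partial_\alpha S(0)=0$. Let
$\mathbf H=\partial_\alpha^2S(0)$, $e_1=(1,0)$ and $e_2=\gamma'(0)$. Using also~\eqref{eq:I1} and
item~4 of Lemma~\ref{lem:action}, we obtain
\begin{gather*}
\mathbf H(e_1,e_1)=\tau\bigl(4A_f+O(h)\bigr),\qquad\mathbf H(e_1,e_2)=O(|\tau|\varrho_h),\\
\mathbf H(e_2,e_2)=-2\tau L_h\bigl[\cM_h(\mu,\tau)+O(h)\bigr]+O(\varrho_h^2).
\end{gather*}
The second component of $e_2$ is $1$, so the basis $(e_1,e_2)$ has determinant one. Hence
$F=\mathbf H(e_1,e_1)\mathbf H(e_2,e_2)-\mathbf H(e_1,e_2)^2$, which is~\eqref{eq:Fasym}.
Proposition~\ref{prop:det} is proved.

\section{The series for the coefficient}\label{sec:series}

This section proves Proposition~\ref{prop:limit}, so $\tau=z=0$. We first pass to the limit near
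the singularity $u=ia$, and then take an inverse Laplace transform.

\subsection{The limit near the singularity}

Let $u=ia-ih\xi$ with $\kappa<\Re\xi<a/h$. Then
\[
d=h|\xi|,\qquad hD=i\sD,\quad\text{where}\quad\sD=\partial_\xi-i\partial_\theta,\qquad
\text{and}\qquad e^{iq^0/2}=i\tan(h\xi/2).
\]
Define
\[
X_h(\xi,\theta)=\frac2{ih}\,e^{iQ/2}=\frac2h\tan\Bigl(\frac{h\xi}2\Bigr)\,e^{i(v+w)/2}.
\]

\begin{lemma}\label{lem:inner}
Every sequence $h\to0$ has a subsequence along which $X_h$ converges locally uniformly on
$\{\Re\xi>\kappa,\ |\Im\theta|<2,\ |\mu|<R\}$. The limit $X=\xi-Y$ is analytic and has period
$\pi$ in $\theta$. It satisfies $|Y|\le C/|\xi|$ and $|X|\ge|\xi|/C$, and $Y=0$ for $\mu=0$. For
$|\Im\theta|\le1$,
\begin{equation}\label{eq:inner}
(\sD X)^2-X\,\sD^2X=1+\mu M+O\bigl(|\xi|^2e^{-\frac95\Re\xi}\bigr).
\end{equation}
Along the subsequence, locally uniformly in $\mu$,
\begin{equation}\label{eq:Mlimit}
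\cM_h(\mu,0)\longrightarrow4\pi\sum_kp_f^{[k]}\,\frac1{2\pi i}\int_{\Re\xi=\kappa+1}
(X^{-2})^{[1-k]}\,e^\xi\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Q}, $|v+w|\le C|\xi|^{-2}$. By Montel's theorem a subsequence of $v+w$
converges to an analytic function $V$ with the same bound. Then $X=\xi e^{iV/2}$, and the listed
properties of $X$ and $Y$ follow.

Since $e^{iQ}=-h^2X_h^2/4$, we have
\[
h^2D^2Q=2i\,\sD^2\log X_h,\qquad h^2\sin Q=-2iX_h^{-2}+\frac{ih^4}8X_h^2,\qquad
h^2\cos Q=-2X_h^{-2}-\frac{h^4}8X_h^2 .
\]
The equation $D^2Q=\cK\sin Q-r$ therefore reads
\[
(\sD X_h)^2-X_h\sD^2X_h=\cK\Bigl(1-\frac{h^4}{16}X_h^4\Bigr)-\frac i2\,h^2r\,X_h^2 .
\]
Lemma~\ref{lem:res} with $\ell=2$ gives $h^2|r|\le Ce^{-\frac95\Re\xi}$, and~\eqref{eq:inner}
follows in the limit.

Now move the contour in~\eqref{eq:M} to the line $\Re\xi=\kappa+1$. As
$e^{iu/h}du=-ih\,e^{-a/h}e^\xi d\xi$, we get
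\[
\cM_h(\mu,0)=\frac1i\int_{\Re\xi=\kappa+1}\bigl(f_O(\nu u,\theta)\,h^2(1-\cos Q)\bigr)^{[1]}
e^\xi\,d\xi .
\]
The function in the parentheses is $O(|\xi|^{-2})$ uniformly in $h$, and it tends to
$2p_fX^{-2}$. Dominated convergence gives~\eqref{eq:Mlimit} for each $\mu$. The convergence is
locally uniform because the functions $\cM_h$ are analytic and uniformly bounded.
\end{proof}

\subsection{The inverse Laplace transform}

We use the Paley--Wiener theorem~\cite[Theorem~19.2]{Rud87}. It states that a function $\phi$
analytic for $\Re\xi>\xi_1$, with uniformly bounded $L^2$ norms on vertical lines, equals
$\int_0^\infty e^{-s\xi}\hat\phi(s)\,ds$ for a unique $\hat\phi$ with
$e^{-\xi_1s}\hat\phi\in L^2(0,\infty)$.

The theorem applies to every function that is analytic and $O(1/|\xi|)$ in some right half-plane.
This class is closed under products and derivatives. The transform $\phi\mapsto\hat\phi$ takes
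products to convolutions, $\partial_\xi$ to multiplication by $-s$, and $\xi^{-k-1}$ to $s^k/k!$.
If $\phi=O(|\xi|^{-2})$, then $\hat\phi$ is continuous, and
\begin{equation}\label{eq:brom}
\hat\phi(s)=\frac1{2\pi i}\int\phi(\xi)\,e^{s\xi}d\xi
\end{equation}
along any vertical line in the half-plane. For $\phi$ in this class we also have
\begin{equation}\label{eq:support}
\phi=O\bigl(|\xi|e^{-\frac95\Re\xi}\bigr)\quad\Longrightarrow\quad
\hat\phi=0\ \text{ a.e.\ on }(0,\tfrac95).
\end{equation}
Indeed, apply~\eqref{eq:brom} to $\xi^{-3}\phi$ and send the line to the right. This shows that
$s^2*\hat\phi=0$ on $(0,\frac95)$, and it remains to differentiate three times.

\begin{lemma}\label{lem:borel}
For even $n$ and $j\ge0$, the transform of the coefficient of $\mu^je^{in\theta}$ in $X^{-2}$
coincides on $[0,\frac95)$ with $\hE^{[n]}_{(j)}$.
\end{lemma}

\begin{proof}
With $B=Y\sD^2Y-(\sD Y)^2$, equation~\eqref{eq:inner} becomes
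\[
\xi\,\sD^2Y-2\sD Y=\mu M+B+O\bigl(|\xi|^2e^{-\frac95\Re\xi}\bigr).
\]
Apply $\sD^2$ and note that $\sD^2(\xi\,\sD^2Y-2\sD Y)=\xi\,\sD^4Y$. By Cauchy's inequality, for
real $\theta$ and $\Re\xi>\kappa+1$,
\begin{equation}\label{eq:D4}
\sD^4Y-\xi^{-1}\sD^2(\mu M+B)=O\bigl(|\xi|e^{-\frac95\Re\xi}\bigr).
\end{equation}
The left-hand side is also $O(1/|\xi|)$. Take its coefficient of $\mu^je^{in\theta}$ and
apply~\eqref{eq:support}. On the $n$th harmonic the operator $\sD$ becomes multiplication by
$n-s$, and the factor $\xi^{-1}$ becomes integration from $0$ to $s$. After symmetrization, $B$
becomes the convolution with the kernel
\[
\tfrac12(n_1-u)^2+\tfrac12(n_2-t+u)^2-(n_1-u)(n_2-t+u)=\tfrac12\bigl[(n_1-u)-(n_2-t+u)\bigr]^2 .
\]
The sum over $n_1+n_2=n$ may be transformed termwise, because $|Y^{[n]}|\le Ce^{-2|n|}/|\xi|$.
Thus the transforms of the coefficients of $Y$ satisfy \eqref{eq:Y} and~\eqref{eq:B} almost
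everywhere on $(0,\frac95)$. The coefficient of $\mu^0$ is zero, so each order is determined on
this interval by the lower ones. By induction the transforms equal $\hY^{[n]}_{(j)}$ there.

Finally, as a power series in $\mu$,
\[
X^{-2}=\sum_{r\ge0}(r+1)\,\xi^{-r-2}\,Y^r,
\]
and $(r+1)\xi^{-r-2}$ has the transform $s^{r+1}/r!$. This gives~\eqref{eq:E} almost everywhere on
$(0,\frac95)$. Both sides are continuous, so they agree on $[0,\frac95)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
The limit in~\eqref{eq:Mlimit} is analytic for $|\mu|<R$. By~\eqref{eq:brom} with $s=1$ and
Lemma~\ref{lem:borel}, its Taylor series is~\eqref{eq:G} with $p=p_f$. So this series converges in
the disc, and the limit does not depend on the subsequence. Hence the whole family
$\cM_h(\mu,0)$ converges to $G_{M,p_f}(\mu)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

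\section{Discussion}\label{sec:discussion}

\subsection{On the exponent $c$}

When $\tau$ is of order $h$, the weak term displaces the singularity of the separatrix by a
distance of order $h$. In the limit this is a translation of $\xi$, and it accounts for the factor
in Theorem~\ref{thm:half}.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $z=0$ and $\tau=\sigma h$ with complex $|\sigma|<R$. Put $\bar f=\langle f\rangle(0)$ and
$\xi_0=a\bar f\sigma/2$. For $c=\frac12$ we have $\sigma=\bom_2/(Jg^3)$. So, by
Proposition~\ref{prop:det}, it suffices to show that
\begin{equation}\label{eq:shift}
\cM_h(\mu,\sigma h)\to e^{\xi_0}G_{M,p_f}(\mu)
\end{equation}
locally uniformly in $(\mu,\sigma)$.

Since $|v|\le Chd^{-2}$ and $|\nu u\sin q^0|\le Chd^{-2}$, formula~\eqref{eq:psi} gives
$\psi=\tau\bar f\sin q^0+O\bigl(h^2(d^{-2}+d^{-4})\bigr)$. Moreover,
$\cR\sin q^0=u/\cosh u$. Lemma~\ref{lem:R} then yields
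\[
v=\tau\bar f\,u/\cosh u+O(h^2d^{-2}).
\]
Repeat the proof of Lemma~\ref{lem:inner} with $\sigma$ as an additional analytic parameter. As
$\cosh u=\sin h\xi$, we now get $V=ia\bar f\sigma/\xi+O(|\xi|^{-2})$, that is,
$X=\xi-\xi_0+O(1/|\xi|)$. Formulas \eqref{eq:inner} and~\eqref{eq:Mlimit} remain valid, the
latter for $\cM_h(\mu,\sigma h)$.

In a smaller half-plane the translate $\tilde X(\xi,\theta)=X(\xi+\xi_0,\theta)$ also
satisfies~\eqref{eq:inner}. The function $\xi-\tilde X$ is $O(1/|\xi|)$ and vanishes for
$\mu=\sigma=0$. Apply the proof of Lemma~\ref{lem:borel} to its coefficients of $\mu^j\sigma^l$.
The left-hand side of~\eqref{eq:D4} does not contain $\sigma$ explicitly. Hence, by induction on
$j+l$, the transforms on $(0,\frac95)$ vanish for $l\ge1$ and equal $\hY^{[n]}_{(j)}$ for $l=0$.
The right-hand side of~\eqref{eq:Mlimit}, computed for $\tilde X$ on a line far enough to the
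right, is therefore $G_{M,p_f}(\mu)$. Returning to $X$ multiplies it by $e^{\xi_0}$, which
proves~\eqref{eq:shift}.
\end{proof}

\subsection{Open questions}

\begin{enumerate}[label=\textup{\arabic*.}]
\item \emph{Smaller exponents.} For $c<\frac12$ the singularity moves by much more than $h$, and
Lemma~\ref{lem:Q} does not apply. One could try to perturb instead from the separatrix of the
pendulum with the constant coefficient $1+\tau\bar f$. We have not carried this out.
\item \emph{A vanishing coefficient.} If $A_fG_{M,p_f}(\mu)=0$, then~\eqref{eq:main} is only an
upper bound, as it is in~\cite{Gul26}. The leading term in this case is not determined here.
\end{enumerate}

\end{document}
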